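\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,esint,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sub}{\underline{S}}
\newcommand{\vep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Regularity for a parabolic segregation problem]{A short proof of regularity for a fully nonlinear parabolic segregation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casey, Mihaila, Soria-Carro, and Torres-Latorre recently constructed Lipschitz solutions of a two-phase fully nonlinear parabolic segregation problem. They proved that such solutions are differentiable in space on the free boundary, and that the regular part of the free boundary is $C^{1,\alpha}$. We give a short proof of their results under weaker hypotheses, and obtain an interior $C^{1,\alpha}$ estimate that is uniform across the whole free boundary. The estimate comes from applying the Krylov--Safonov inequalities to the difference between a solution and its translates. It requires no monotonicity formula, blow-up analysis, improvement of flatness, or theory of transmission problems.
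\end{abstract}

\maketitle

\section{Introduction}

Two populations in very strong competition end up on opposite sides of a moving interface. If they diffuse according to different laws, the difference of their densities solves an equation that jumps on this interface, and one would like to know how much smoothness survives the jump.

We study this question for the problem
\begin{equation}\label{eq:FBP}
\begin{cases}
\partial_t u-F^-(D^2u)=0 & \text{in }\{u>0\},\\
\partial_t u-F^+(D^2u)=0 & \text{in }\{u<0\},\\
F^-(D^2u)\le \partial_t u\le F^+(D^2u) & \text{in }\Omega_T:=\Omega\times(0,T],
\end{cases}
\end{equation}
with initial and boundary conditions
\begin{equation}\label{eq:data}
u(\cdot,0)=f\quad\text{in }\overline\Omega,\qquad u=g\quad\text{on }\partial\Omega\times[0,T].
\end{equation}
Here $\Omega\subset\Rn$ is a bounded domain with smooth boundary, and $F^\pm$ are uniformly elliptic. The \emph{free boundary} $\Gamma$ is the boundary of $\{u>0\}$ relative to $\Omega_T$.

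This problem was introduced by Casey, Mihaila, Soria-Carro, and Torres-Latorre \cite{CMST26}. Our purpose is to give a simpler proof of their regularity theorems. We also include existence, so that all three main theorems of \cite{CMST26} are proved here. No result of that paper is used.

\subsection{History and motivation}
For linear diffusion, the interfaces of segregated limits were analyzed by Caffarelli, Karakhanyan, and Lin \cite{CKL09}, among others. Quitalo \cite{Q13} introduced a stationary model with Pucci diffusion. Caffarelli, Patrizi, Quitalo, and Torres \cite{CPQT19} then treated the elliptic version of \eqref{eq:FBP}. They proved that the regular part of the free boundary is $C^{1,\alpha}$, using the Alt--Caffarelli--Friedman (ACF) monotonicity formula and sup-convolutions.

The parabolic proof in \cite{CMST26} has two stages. The first classifies blow-up limits. It uses a non-degeneracy lemma, strong convergence of the gradients, and the parabolic ACF formula together with its equality case. The second is an improvement of flatness in the manner of De Silva \cite{DS11}, which rests on the estimates of Jesus and Soria-Carro \cite{JSC26} for transmission problems. We replace both stages by one direct estimate.

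\subsection{Properties of $F^+$ and $F^-$}
Fix $0<\lambda\le\Lambda$. The Pucci operators $\M^+(M)$ and $\M^-(M)$ are the supremum and the infimum of $\tr(AM)$ over symmetric matrices with $\lambda I\le A\le\Lambda I$. We assume the following for all symmetric matrices $M$ and $N$:
\begin{enumerate}[$(i)$]
\item \emph{Uniform ellipticity:} $\M^-(M-N)\le F^\pm(M)-F^\pm(N)\le\M^+(M-N)$.
\item \emph{Normalization:} $F^\pm(0)=0$.
\item \emph{Ordering:} $F^-(M)\le F^+(M)$.
\end{enumerate}
A constant is \emph{universal} if it depends only on $n$, $\lambda$, and $\Lambda$.

\begin{rem}
In \cite{CMST26} the operators are also positively $1$-homogeneous and satisfy $F^-\le\tr\le F^+$. The latter condition is what makes the ACF formula available. We need neither assumption.
\end{rem}

\subsection{Main results and strategy}
All H\"older and Lipschitz spaces below are parabolic; see Section~\ref{ss:spaces}.

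\begin{thm}[Existence and Lipschitz regularity]\label{thm:main1}
Let $f$ and $g$ be continuous, with $f=g(\cdot,0)$ on $\partial\Omega$.
\begin{enumerate}[$(i)$]
\item Problem \eqref{eq:FBP}--\eqref{eq:data} has a unique viscosity solution $u\in C(\overline{\Omega_T})$. If $f^\pm\not\equiv0$, then $u^\pm\not\equiv0$.
\item If $f,g\in C^{1,\sigma}$ for some $\sigma\in(0,1)$, then
\[
\|u\|_{C^{0,1}(\overline{\Omega_T})}\le C\big(\|f\|_{C^{1,\sigma}(\overline\Omega)}+\|g\|_{C^{1,\sigma}(\partial\Omega\times[0,T])}\big),
\]
with $C=C(n,\lambda,\Lambda,\sigma,\Omega,T)$.
\end{enumerate}
\end{thm}

For this theorem we keep the approach of \cite{CMST26}: regularize the jump between the operators, and carry a boundary estimate inside by comparing translates. The next definition is also theirs.

\begin{defn}\label{def:regular}
A point $X_0\in\Gamma$ is \emph{regular} if
$\liminf_{r\to0}r^{-1}\sup_{Q_r(X_0)}|u|>0$, and \emph{singular} otherwise.
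\end{defn}

\begin{thm}[$C^{1,\alpha}$ regularity across the free boundary]\label{thm:main2}
There are universal constants $\alpha\in(0,1)$ and $C>0$ such that every Lipschitz viscosity solution of \eqref{eq:FBP} in $Q_1$ satisfies
\begin{equation}\label{eq:main}
[\nabla u]_{C^{0,\alpha}(Q_{1/2})}+[u]_{C_t^{0,(1+\alpha)/2}(Q_{1/2})}\le C\,[u]_{C^{0,1}(Q_1)}.
\end{equation}
In particular, a Lipschitz viscosity solution in $\Omega_T$ is differentiable in $x$, and has a parabolic $C^{1,\alpha}$ expansion, at every point. Moreover:
\begin{enumerate}[$(i)$]
\item $\nabla u=0$ at every singular point of $\Gamma$;
\item $\nabla u\ne0$ at every regular point of $\Gamma$.
\end{enumerate}
\end{thm}

The corresponding theorem of \cite{CMST26} gives the expansion at regular points, and differentiability without a rate at singular points.

The proof starts from the fact that, if $w$ is the difference of two solutions, then $w^+$ and $w^-$ are Pucci subsolutions (Lemma~\ref{lem:difference}). One of them must decay at each scale, so in a small cylinder $w$ almost has a sign and is controlled by its mean (Lemma~\ref{lem:mean}). Now the derivatives of $u$ orthogonal to the mean of $\nabla u$ have mean zero, and the time increments of $u$ have small mean. Hence $u$ is within $Cr^{1+\alpha}$ of a function of one space variable in $Q_r$ (Proposition~\ref{prop:1D}). A quadratic barrier shows that this function is affine up to an error of the same order (Lemma~\ref{lem:affine}), and \eqref{eq:main} follows.

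\begin{rem}[Sources of the ideas]
Applying a product estimate to $(\partial_\tau u)^+$ and $(\partial_\tau u)^-$, with $\tau$ orthogonal to the gradient, is a known device for obstacle-type problems, where the product estimate is the ACF formula; see Shahgholian \cite{Sh03} and the book \cite{PSU12}. That one of two subsolutions with disjoint positivity sets must decay at each scale is familiar from H\"older estimates for segregation and two-phase problems; compare \cite{CKL09,Q13,CDSS18}. The weak Harnack inequality is applied to functions of the gradient by Jin and Silvestre \cite{JS17} and, for a variational free transmission problem, by Ara\'ujo and Teixeira \cite{AT26}. Those two papers reach an alternative between decay and flatness, and need a separate theorem for the flat case. No such alternative arises here.
\end{rem}

The implicit function theorem then gives the last result.

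\begin{thm}[Free boundary regularity]\label{thm:main3}
For a Lipschitz viscosity solution of \eqref{eq:FBP}, the set $\mathcal R$ of regular points is relatively open in $\Gamma$. Near each point of $\mathcal R$, after a rotation in space, $\Gamma$ is a graph $x_n=\gamma(x',t)$ with $\gamma\in C^{1,\alpha}$.
\end{thm}

\begin{rem}
By scaling, \eqref{eq:main} shows that Lipschitz solutions in $\Rn\times(-\infty,0]$ are affine functions of $x$. Thus the linearity of blow-up limits is now a consequence of the regularity theory. We do not address the size of the singular set, which is left open in \cite{CMST26}.
\end{rem}

\subsection{Organization of the paper}
Section~\ref{s:prelim} states the classical results that we use. Theorem~\ref{thm:main1} is proved in Section~\ref{s:exist}, with barriers from Appendix~\ref{a:barriers}. Sections~\ref{s:1D} and~\ref{s:reg} contain the proofs of Theorems~\ref{thm:main2} and~\ref{thm:main3}. From Section~\ref{s:exist} they need only Lemma~\ref{lem:difference}.

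\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
Points are written $X=(x,t)$, with $x=(x',x_n)\in\Rn$. The symbols $\nabla$ and $D^2$ refer to $x$, $\fint$ denotes a mean value, and $w^\pm=\max\{\pm w,0\}$. A \emph{cylinder} is a set $Q=U\times(t_1,t_2]$ with $U\subset\Rn$ bounded and open. Its parabolic boundary is $\partial_pQ=\overline Q\setminus Q$. We put
\[
Q_r(X_0)=B_r(x_0)\times(t_0-r^2,t_0],\qquad d_p(X,X_0)=\big(|x-x_0|^2+|t-t_0|\big)^{1/2},
\]
and $Q_r=Q_r(0,0)$.

\subsection{Parabolic spaces}\label{ss:spaces}
For $0<\beta\le1$, let $[u]_{C^{0,\beta}}$ be the $\beta$-H\"older seminorm with respect to $d_p$, and let $\|u\|_{C^{0,\beta}}=\|u\|_{L^\infty}+[u]_{C^{0,\beta}}$. \emph{Lipschitz} means $C^{0,1}$. We also set
\begin{gather*}
[u]_{C_t^{0,\beta}}=\sup_{x,\ t\ne s}\frac{|u(x,t)-u(x,s)|}{|t-s|^\beta},\\
\|u\|_{C^{1,\beta}}=\|u\|_{L^\infty}+\|\nabla u\|_{C^{0,\beta}}+[u]_{C_t^{0,(1+\beta)/2}}.
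\end{gather*}

\subsection{Viscosity solutions and the Pucci class}
A continuous function $u$ is a \emph{subsolution} of $\partial_tu-F(D^2u)=0$ if $\partial_t\psi(X_0)\le F(D^2\psi(X_0))$ whenever $\psi$ is smooth and the maximum of $u-\psi$ over some $Q_r(X_0)$ is attained at $X_0$. \emph{Supersolutions} are defined with minima and the opposite inequality. Testing in full neighborhoods of $X_0$ gives the same notion \cite{J01}. All equations and inequalities are meant in this sense. A \emph{solution of \eqref{eq:FBP} in $Q$} is a continuous function satisfying \eqref{eq:FBP} with $Q$ in place of $\Omega_T$.

We write $w\in\Sub(Q)$ if $w$ is continuous and $\partial_tw\le\M^+(D^2w)$ in $Q$. We write $w\in S(Q)$ if both $w$ and $-w$ belong to $\Sub(Q)$. These classes are preserved by translations, spatial rotations, parabolic dilations, multiplication by positive constants, and addition of affine functions of $x$. Since $\M^-\le F^\pm\le\M^+$, every solution of \eqref{eq:FBP} in $Q$ belongs to $S(Q)$.

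\begin{lem}\label{lem:standard}
Let $Q$ be a cylinder.
\begin{enumerate}[$(i)$]
\item A function in $\Sub(Q)\cap C(\overline Q)$ attains its maximum on $\partial_pQ$.
\item Let $F$ be uniformly elliptic with constants $\lambda,\Lambda$. If $u$ is a subsolution and $v$ is a supersolution of $\partial_tw-F(D^2w)=0$ in $Q$, then $u-v\in\Sub(Q)$.
\end{enumerate}
\end{lem}

Both facts are classical \cite{WI92,WII92}. The second is the parabolic form of \cite[Theorem~5.3]{CC95}, and also follows from the theorem on sums \cite[Theorem~8.3]{CIL92}.

\subsection{The Krylov--Safonov inequalities}
For the next theorem we refer to \cite{WI92} and \cite{IS13}.

\begin{thm}\label{thm:KS}
Let $K_r=B_{r/2}\times(-\frac34r^2,-\frac12r^2)$. There are universal constants $q\in(0,1]$ and $C_0\ge1$ such that the following hold for every $v\ge0$ in $Q_r$.
\begin{enumerate}[$(i)$]
\item \emph{Weak Harnack inequality:} if $-v\in\Sub(Q_r)$, then
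$\big(\fint_{K_r}v^q\big)^{1/q}\le C_0\inf_{Q_{r/2}}v$.
\item \emph{Local maximum principle:} if $v\in\Sub(Q_r)$, then
$\sup_{Q_{r/2}}v\le C_0\fint_{Q_r}v$.
\end{enumerate}
\end{thm}

For existence we also use the interior H\"older estimate from the same sources. It implies that a uniformly bounded family in $S(Q)$ is equicontinuous on compact subsets of $Q$.

\section{Existence and Lipschitz regularity}\label{s:exist}

\subsection{Differences of solutions}
Wherever one solution of \eqref{eq:FBP} lies above another, the two can be compared through a single operator.

\begin{lem}\label{lem:difference}
If $u$ and $v$ solve \eqref{eq:FBP} in a cylinder $Q$, then $(u-v)^+$ and $(u-v)^-$ belong to $\Sub(Q)$.
\end{lem}

\begin{proof}
Suppose that $u(X_0)>v(X_0)$. Then $u(X_0)>0$ or $v(X_0)<0$. In the first case, near $X_0$,
\[
\partial_tu=F^-(D^2u),\qquad \partial_tv\ge F^-(D^2v).
\]
In the second case, near $X_0$,
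\[
\partial_tu\le F^+(D^2u),\qquad \partial_tv=F^+(D^2v).
\]
By Lemma~\ref{lem:standard}$(ii)$, $(u-v)^+$ satisfies the required inequality wherever it is positive. A test function $\psi$ touching it from above at a zero has a minimum there, so $\partial_t\psi\le0\le\M^+(D^2\psi)$ at that point. Thus $(u-v)^+\in\Sub(Q)$. Now exchange $u$ and $v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main1}}\mbox{}\medskip

\textbf{Step 1:} \emph{Existence and uniqueness.}
For $k\ge1$, let $\chi_k(s)=\min\{1,ks^+\}$ and
\[
G_k(M,s)=\chi_k(s)F^-(M)+(1-\chi_k(s))F^+(M).
\]
This operator is continuous, elliptic, and nonincreasing in $s$. Hence the equation $\partial_tw=G_k(D^2w,w)$ obeys the comparison principle \cite[Theorem~8.2]{CIL92}. Let $\underline u,\overline u\in C(\overline{\Omega_T})$ solve $\partial_t\underline u=\M^-(D^2\underline u)$ and $\partial_t\overline u=\M^+(D^2\overline u)$ with the data \eqref{eq:data}; see \cite{CKLS99} for their existence. They are a subsolution and a supersolution for $G_k$, so Perron's method gives a solution $u_k$ with $\underline u\le u_k\le\overline u$.

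Since $F^-\le G_k\le F^+$, each $u_k$ satisfies the last line of \eqref{eq:FBP} and belongs to $S(\Omega_T)$. A subsequence therefore converges locally uniformly in $\Omega_T$ to a function $u$. On a compact subset of $\{u>0\}$ we have $\chi_k(u_k)=1$ for large $k$, and on a compact subset of $\{u<0\}$ we have $\chi_k(u_k)=0$ for large $k$. By stability of viscosity solutions, $u$ solves \eqref{eq:FBP}. As $\underline u\le u\le\overline u$, it takes the data continuously. In particular, $u^\pm\not\equiv0$ if $f^\pm\not\equiv0$. Uniqueness follows from Lemma~\ref{lem:difference} and the maximum principle.\medskip

\textbf{Step 2:} \emph{Lipschitz estimate.}
Let $L_0$ be the sum of the $C^{1,\sigma}$ norms of $f$ and $g$. The maximum principle gives $|u|\le L_0$. Given $H=(h,s)$ with $0\le s<T$, consider
\[
w(X)=u(X+H)-u(X)\quad\text{in }Q=\big(\Omega\cap(\Omega-h)\big)\times(0,T-s].
\]
If $X\in\partial_pQ$, then $X$ or $X+H$ lies on $\partial_p\Omega_T$, so $|w(X)|\le CL_0\,d_p(H,0)$ by Lemma~\ref{lem:barriers}. By Lemma~\ref{lem:difference} and the maximum principle, the same bound holds in $Q$. Any two points of $\Omega_T$, ordered by time, have the form $X$ and $X+H$ with $X\in Q$. This proves $(ii)$.\qed

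\section{One-dimensional approximation}\label{s:1D}

In this section $C$ denotes universal constants. The following lemma fixes the exponent $\alpha$. Note that the absolute value on its right-hand side is outside the integral.

\begin{lem}[Control by the mean]\label{lem:mean}
There is a universal $\alpha\in(0,\frac14]$ with the following property. If $w^+,w^-\in\Sub(Q_1)$ and $|w|\le M$ in $Q_1$, then
\[
\sup_{Q_r}|w|\le C\,\Big|\fint_{Q_{2r}}w\,\Big|+CMr^{2\alpha}\qquad\text{for }0<r\le\tfrac12.
\]
\end{lem}

\begin{proof}
For $0<\rho\le1$, let $m_\pm(\rho)=\sup_{Q_\rho}w^\pm$. One of $w^+$ and $w^-$ vanishes on at least half of $K_\rho$. If it is $w^+$, the weak Harnack inequality for $m_+(\rho)-w^+$ gives
\[
2^{-1/q}\,m_+(\rho)\le C_0\big(m_+(\rho)-m_+(\rho/2)\big).
\]
That is, $m_+(\rho/2)\le\theta\,m_+(\rho)$ with $\theta=1-2^{-1/q}/C_0\in[\frac12,1)$. Otherwise the same holds for $m_-$. Both $m_+$ and $m_-$ are nondecreasing, so in either case
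\[
m_+(\rho/2)\,m_-(\rho/2)\le\theta\,m_+(\rho)\,m_-(\rho).
\]
Define $\alpha$ by $\theta=2^{-4\alpha}$. Iteration gives $m_+(\rho)\,m_-(\rho)\le(2\rho)^{4\alpha}M^2$, and hence
\[
\min\{m_+(2r),m_-(2r)\}\le(4r)^{2\alpha}M.
\]
Since $|w|=w+2w^-=-w+2w^+$, we deduce that
\[
\fint_{Q_{2r}}|w|\le\Big|\fint_{Q_{2r}}w\,\Big|+2(4r)^{2\alpha}M.
\]
To finish, apply the local maximum principle to $w^+$ and to $w^-$ in $Q_{2r}$.
\end{proof}

\begin{prop}\label{prop:1D}
Let $u$ solve \eqref{eq:FBP} in $Q_2$, with $[u]_{C^{0,1}(Q_2)}\le L$. For each $0<r\le\frac14$ there is a unit vector $e$ such that
\[
\big|u(x,t)-u((x\cdot e)e,0)\big|\le CLr^{1+\alpha}\qquad\text{for }(x,t)\in Q_r.
\]
\end{prop}

\begin{proof}
Translates of $u$ are solutions. By Lemma~\ref{lem:difference}, we may therefore apply Lemma~\ref{lem:mean} to the increments of $u$.\medskip

\textbf{Step 1:} \emph{Increments in space.}
The gradient of $u$ exists almost everywhere. Choose a unit vector $e$ such that $\fint_{Q_{2r}}\nabla u$ is a multiple of $e$. For a unit vector $\tau\perp e$ and $0<h<1$, let
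\[
w_h(x,t)=\frac{u(x+h\tau,t)-u(x,t)}{h}.
\]
Then $|w_h|\le L$ in $Q_1$. By dominated convergence, $\fint_{Q_{2r}}w_h\to\tau\cdot\fint_{Q_{2r}}\nabla u=0$ as $h\to0$. Lemma~\ref{lem:mean} gives
\[
\limsup_{h\to0}\ \sup_{Q_r}|w_h|\le CLr^{2\alpha}.
\]
So $u$ has slope at most $CLr^{2\alpha}$ along every spatial segment in $Q_r$ orthogonal to $e$. Using the segment from $(x\cdot e)e$ to $x$, we get
\begin{equation}\label{eq:space}
|u(x,0)-u((x\cdot e)e,0)|\le CLr^{1+2\alpha}\qquad\text{for }x\in B_r.
\end{equation}

\textbf{Step 2:} \emph{Increments in time.}
For $0<s<r^2$, let $w(x,t)=u(x,t)-u(x,t-s)$, so that $|w|\le Lr$ in $Q_1$. We average at the larger scale $\rho=\sqrt r\le\frac12$. For each $x\in B_1$,
\[
\Big|\int_{-4\rho^2}^0w(x,t)\,dt\Big|=\Big|\int_{-s}^0\big(u(x,t)-u(x,t-4\rho^2)\big)\,dt\Big|\le2L\rho s.
\]
Hence $\big|\fint_{Q_{2\rho}}w\big|\le Ls/(2\rho)\le Lr^{3/2}$, and Lemma~\ref{lem:mean} gives
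\[
\sup_{Q_\rho}|w|\le CLr^{3/2}+CLr\rho^{2\alpha}\le CLr^{1+\alpha}.
\]
At $t=0$ this yields $|u(x,0)-u(x,-s)|\le CLr^{1+\alpha}$ for $x\in B_r$. Together with \eqref{eq:space}, this proves the proposition.
\end{proof}

\section{$C^{1,\alpha}$ regularity}\label{s:reg}

A function in the Pucci class that depends only on $x_n$ is affine. We need a quantitative version of this fact. If $n=1$, the variable $x'$ is simply omitted below.

\begin{lem}\label{lem:affine}
Let $v\in S(Q_r)$ and $\vep>0$, and suppose that $|v(x,t)-v(x_ne_n,0)|\le\vep$ in $Q_r$. Then there is an affine function $\ell(x)$ such that $|v-\ell|\le C\vep$ in $Q_{r/2}$, with $C$ universal.
\end{lem}

\begin{proof}
By scaling, let $r=1$. Subtracting an affine function of $x_n$, we may assume that $v(\pm\frac12e_n,0)=0$. Let
\[
D=\big\{|x'|<\tfrac12,\ |x_n|<\tfrac12\big\}\times(-\tfrac14,0],\qquad \psi=8\vep(|x'|^2-t)-A\vep x_n^2,
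\]
so that $\overline D\subset Q_1$. Fix a universal $A>0$ so large that
\[
\partial_t\psi-\M^+(D^2\psi)=\vep\big(2\lambda A-8-16(n-1)\Lambda\big)>0.
\]
Then the maximum of $z=v-\psi$ over $\overline D$ is attained on $\partial_pD$. It is not attained where $|x'|=\frac12$ or $t=-\frac14$, because there
\[
z(x,t)-z(x_ne_n,0)\le\vep-8\vep(|x'|^2-t)\le-\vep.
\]
So it is attained where $|x_n|=\frac12$, and there $z\le\vep+A\vep/4$. For $(x,t)\in Q_{1/2}$ we conclude that
\[
v(x,t)\le v(x_ne_n,0)+\vep\le z(x_ne_n,0)+\vep\le(2+A/4)\vep.
\]
The same argument applies to $-v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The rescaled function $R^{-1}u(x_0+Rx,t_0+R^2t)$ has the same Lipschitz seminorm as $u$. It solves \eqref{eq:FBP} for the operators $RF^\pm(\cdot/R)$, which satisfy our hypotheses with the same $\lambda$ and $\Lambda$. We may therefore rescale freely.\medskip

\textbf{Step 1:} \emph{The estimate.}
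Let $L=[u]_{C^{0,1}(Q_1)}$, which we may assume positive, and let $X_0\in Q_{1/2}$. For each $0<r\le\frac12$ there is an affine function $\ell_r(x)$ with
\[
|u-\ell_r|\le CLr^{1+\alpha}\quad\text{in }Q_r(X_0).
\]
For $r\le\frac1{32}$, this follows from Proposition~\ref{prop:1D} and Lemma~\ref{lem:affine}, after rescaling with $R=\frac14$ and rotating $e$ to $e_n$. For larger $r$, take $\ell_r=u(X_0)$.

The rest is Campanato's argument. We have $|\ell_r-\ell_{r/2}|\le CLr^{1+\alpha}$ in $B_{r/2}(x_0)$, and thus $|\nabla\ell_r-\nabla\ell_{r/2}|\le CLr^\alpha$. Summing over dyadic radii, we find that $\ell_{2^{-k}}$ converges to an affine function $\ell$ with $|u-\ell|\le CLr^{1+\alpha}$ in $Q_r(X_0)$ for all $r\le\frac12$. In other words, $\nabla u(X_0)$ exists and
\begin{equation}\label{eq:expansion}
\sup_{Q_r(X_0)}\big|u-u(X_0)-\nabla u(X_0)\cdot(x-x_0)\big|\le CLr^{1+\alpha}\qquad\text{for }0<r\le\tfrac12.
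\end{equation}
Taking $x=x_0$ bounds the time seminorm in \eqref{eq:main}.

Next, let $X_1\in Q_{1/2}$ with $t_1\le t_0$, and put $r=d_p(X_0,X_1)$. If $0<r\le\frac14$, then $Q_r(X_1)\subset Q_{2r}(X_0)$. Comparing the expansions at $X_0$ and $X_1$ in $Q_r(X_1)$ gives
\[
|\nabla u(X_0)-\nabla u(X_1)|\le CLr^\alpha.
\]
If $r>\frac14$, this holds because $|\nabla u|\le L$. So \eqref{eq:main} is proved.\medskip

\textbf{Step 2:} \emph{The dichotomy.}
Let $u$ be a Lipschitz solution in $\Omega_T$. By rescaling Step~1, $u$ is locally $C^{1,\alpha}$ in $\Omega_T$, including at $t=T$, and has an expansion of the form \eqref{eq:expansion} at each point. If $X_0\in\Gamma$, then $u(X_0)=0$, and so
\[
\lim_{r\to0}\frac1r\sup_{Q_r(X_0)}|u|=|\nabla u(X_0)|.
\]
Thus $X_0$ is regular exactly when $\nabla u(X_0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
By Theorem~\ref{thm:main2}, $\nabla u$ is continuous and $\mathcal R=\Gamma\cap\{\nabla u\ne0\}$. Hence $\mathcal R$ is open in $\Gamma$.

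Let $X_0\in\mathcal R$. Choose coordinates with $x_0=0$ and $\partial_nu(X_0)=2c>0$. By continuity, $X_0$ has a neighborhood
\[
V=\{|x'|<\delta'\}\times[-\delta,\delta]\times I
\]
in $\Omega_T$, with $I$ an interval, such that $u\in C^{1,\alpha}(V)$, $\partial_nu\ge c$ in $V$, and $\pm u>0$ on $V\cap\{x_n=\pm\delta\}$. For each $(x',t)$, the function $u(x',\cdot,t)$ then has exactly one zero $\gamma(x',t)$ in $(-\delta,\delta)$, and it changes sign there. So $\Gamma\cap V$ is the graph of $\gamma$. Moreover,
\begin{align*}
c\,|\gamma(x',t)-\gamma(y',s)|&\le|u(y',\gamma(x',t),s)|\\
&=|u(y',\gamma(x',t),s)-u(x',\gamma(x',t),t)|\\
&\le\|u\|_{C^{1,\alpha}(V)}\big(|x'-y'|+|t-s|^{(1+\alpha)/2}\big).
\end{align*}
This gives the required regularity in time, and shows that $\gamma$ is Lipschitz. By the implicit function theorem on each time slice,
\[
\nabla_{x'}\gamma(x',t)=-\frac{\nabla_{x'}u}{\partial_nu}\big(x',\gamma(x',t),t\big).
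\]
The right-hand side is a $C^{0,\alpha}$ function composed with a Lipschitz map. Therefore $\gamma\in C^{1,\alpha}$.
\end{proof}

\appendix
\section{Boundary barriers}\label{a:barriers}

The following estimate is standard and is used only for Theorem~\ref{thm:main1}$(ii)$. We include a proof that covers the corner $\partial\Omega\times\{0\}$. Constants here may depend on $n$, $\lambda$, $\Lambda$, $\sigma$, $\Omega$, and $T$.

\begin{lem}\label{lem:barriers}
Let $u\in S(\Omega_T)\cap C(\overline{\Omega_T})$ satisfy \eqref{eq:data}, with $\|f\|_{C^{1,\sigma}}+\|g\|_{C^{1,\sigma}}\le L_0$. Then
\[
|u(X)-u(Y)|\le CL_0\,d_p(X,Y)\qquad\text{for }X\in\overline{\Omega_T},\ Y\in\partial_p\Omega_T.
\]
\end{lem}

\begin{proof}
We may take $L_0=1$. Then $|u|\le1$, and the restriction of $u$ to $\partial_p\Omega_T$ is Lipschitz with some constant $C_1$. By symmetry, it suffices to bound $u(X)-u(Y)$ from above.\medskip

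\underline{Case 1:} $Y=(y,0)$. For $\rho>0$, the function
\[
\psi(x,t)=f(y)+C_1\rho+\frac{C_1}{\rho}\big(|x-y|^2+(1+2n\Lambda)t\big)
\]
satisfies $\partial_t\psi>\M^+(D^2\psi)$. Also, $\psi\ge f(y)+C_1d_p(\cdot,Y)\ge u$ on $\partial_p\Omega_T$. Hence $u\le\psi$ in $\overline{\Omega_T}$, and we choose $\rho=d_p(X,Y)$.\medskip

\underline{Case 2:} $Y=(y,s)$ with $y\in\partial\Omega$ and $s>0$. Since $g$ is Lipschitz, we need only treat points $X=(x,s)$ on the same time slice as $Y$.

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $\eta=d-d^{1+\sigma}$. Fix $d_0>0$ so small that, in $U=\{x\in\Omega:d<d_0\}$, the function $d$ is smooth with bounded Hessian, $\eta\ge d/2$, and
\[
\M^+(D^2\eta)\le C-\lambda\sigma(1+\sigma)d^{\sigma-1}\le-\lambda\sigma d^{\sigma-1}.
\]
Let $p$ be the tangential gradient of $g$ at $Y$. For $t\le s$, set
\[
P(x,t)=g(Y)+p\cdot(x-y)+C_2\big(|x-y|^2+s-t\big)^{(1+\sigma)/2},
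\]
where $C_2$ is chosen so that $P\ge g$ on $\partial\Omega\times[0,s]$. Since $|x-y|\ge d(x)$, we have $|\partial_tP|+|D^2P|\le Cd^{\sigma-1}$. The function $P(\cdot,0)-f$ has bounded gradient and is nonnegative on $\partial\Omega$, so it is at least $-Cd$. Finally, $|P|+|u|\le C$.

Consequently, for a large constant $A$, the function $\psi=P+A\eta$ satisfies $\partial_t\psi>\M^+(D^2\psi)$ in $U\times(0,s]$, and $\psi\ge u$ on the parabolic boundary of this cylinder. It follows that
\[
u(x,s)-g(Y)\le\psi(x,s)-g(Y)\le C|x-y|\qquad\text{for }x\in\overline U.
\]
For the remaining points $|x-y|\ge d_0$, and the bound follows from $|u|\le1$.
\end{proof}

\end{document}
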